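\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=2.4cm]{geometry}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Exact deviation probabilities of the empirical Wasserstein distance under moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Fuk--Nagaev inequality for $W_p^p(\mu_n,\mu)$ around its mean, where $\mu_n$ is the empirical measure of an i.i.d.\ sample from $\mu$ and $p\ge1$. The inequality does not involve the dimension, and both its large jump term and its Gaussian exponent carry the optimal constant. It gives an asymptotic equivalent of the largest deviation probability compatible with a weak moment of order $rp$, for all $r>1$, critical cases included. We deduce precise large deviations, a necessary and sufficient Baum--Katz criterion, and the exact constant in the law of the iterated logarithm. We also answer two questions of Dedecker and Merlev\`ede.
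\end{abstract}

\section{Introduction and notations}

Let $(X_i)_{i\ge1}$ be independent copies of a random vector $X$ of $\R^d$ with law $\mu$, and let $\mu_n=n^{-1}\sum_{i=1}^n\delta_{X_i}$. We write $|\cdot|$ for the Euclidean norm, and
$$
H(t)=\P(|X|>t),\qquad \|X\|_{q,w}^q=\sup_{t>0}t^qH(t),\qquad \|X\|_q^q=\E|X|^q .
$$
For $p\ge1$, $W_p^p(\nu_1,\nu_2)$ is the infimum of $\int|x-y|^p\,\pi(dx,dy)$ over the couplings $\pi$ of $\nu_1$ and $\nu_2$. We always assume that $0<\|X\|_p<\infty$, and we set
$$
Y=|X|^p,\qquad Y_i=|X_i|^p,\qquad Z_n=nW_p^p(\mu_n,\mu),\qquad \bar Z_n=Z_n-\E Z_n .
$$

Building on Fournier and Guillin \cite{FG}, Dedecker and Merlev\`ede \cite{DM} bounded $\P(W_p^p(\mu_n,\mu)>x)$ when $\|X\|_{rp,w}<\infty$. For $r\in(1,2)$ and fixed $x$, their Theorem 2.1 gives the order $n^{1-r}$ if $p>d(r-1)/r$, the order $n^{1-r}(\log n)^{2r}$ if $p=d(r-1)/r$, and the order $n^{-rp/d}$ otherwise. Their Theorem 2.2 treats $r>2$. (We use the numbering of the arXiv version.) Related inequalities are in \cite{Lei,LPW}. The best bounds known to us are due to Dedecker, Fischer and Michel \cite{DFM}. They imply that
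\begin{equation}\label{old}
\limsup_{n\to\infty}n^{r-1}\P(W_p^p(\mu_n,\mu)>x)\le C\,\|X\|_{rp,w}^{rp}\,x^{-r},
\end{equation}
except for $r=2$ and, when $d>2p$, for $r=d/(d-p)$. There $d$ may be replaced by the covering dimension of the support, and $C$ depends on this dimension. The problem of the optimal constants is raised in \cite{DFM}.

We show that the dimension enters these problems only through $\E Z_n$, and we identify the leading constants in the deviations of $\bar Z_n$. For instance, for every $r>1$ and every $\mu$ with $\|X\|_{rp,w}<\infty$, \eqref{old} becomes the identity
\begin{equation}\label{new}
\limsup_{n\to\infty}n^{r-1}\P(W_p^p(\mu_n,\mu)>x)=x^{-r}\limsup_{t\to\infty}t^{rp}H(t).
\end{equation}

Two questions are asked in \cite{DM}. The first is whether the almost sure bounds of Barthe and Bordenave \cite{BB} hold when $\int_0^\infty t^{p-1}\sqrt{H(t)}\,dt<\infty$. They do, and we find the optimal tail condition. The second is whether $d$ can be replaced by any number larger than the Wasserstein dimension of Weed and Bach \cite{WB}. In general it cannot, and we compute the correct exponent.

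For $p=1$, $Z_n$ is the norm of a sum of independent vectors in a Banach space. Its concentration around the mean is then classical: see \cite{Yu,dA81,LT,EL}, and \cite{DF} for $W_1$. We use Yurinskii's martingale \cite{Yu}, and our Gaussian term is modelled on that of Einmahl and Li \cite{EL}. For $p>1$, the effect of moving one observation depends on where this observation is transported. This effect was controlled in \cite{WB} for bounded supports, and in \cite{dBL,dBGL} at the level of the variance. Our main tool, Lemma \ref{mart}, controls it conditionally and with sharp constants.

Section \ref{di} contains the deviation inequalities. They are applied to large and moderate deviations in Section \ref{lmd}, to almost sure rates in Section \ref{asr}, and to moments in Section \ref{mi}. All proofs are in Section \ref{proofs}.

We write $Lx=\log(x\vee e)$ and $LLx=L(Lx)$. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ denotes two-sided bounds with such constants.

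\section{Deviation inequalities under weak moment conditions}\label{di}

For $q\ge2$ and $x>0$, let
$$
\varphi_q(t)=\min(t^q,t),\qquad K_q(x)=\E\varphi_q(Y/x).
$$
The function $K_q$ is nonincreasing, $\P(Y>x)\le K_q(x)$, and $K_q(t)\le(x/t)^qK_q(x)$ for $t\le x$. If $1<r<q$, then
\begin{equation}\label{K}
K_q(x)\le C_{q,r}\|X\|_{rp,w}^{rp}\,x^{-r}\qquad\text{and}\qquad\int_0^\infty x^{r-1}K_q(x)\,dx\le C_{q,r}\,\E Y^r .
\end{equation}
Let $\Lambda_p$ be the set of functions $f$ on the support of $\mu$ such that $|f(x)-f(y)|\le|x-y|^p$. When $\E Y^2<\infty$, define
$$
\sigma^2=\sup_{f\in\Lambda_p}\Var f(X)\le\tfrac12\E|X_1-X_2|^{2p}.
$$
On finite spaces, $\Lambda_p$ is the class that appears in the limit law of Sommerfeld and Munk \cite{SM}.

\begin{Theorem}\label{main}
Let $q\ge2$, $\theta\in(0,1)$ and $\eta=(1-\theta)^2/4$.
\begin{enumerate}
\item For all $n\ge1$ and $x>0$,
\begin{equation}\label{FN}
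\P(|\bar Z_n|>x)\le n\P(Y>\theta x)+C\big(nK_q(x)\big)^{1+\eta}+C\exp\Big(-\frac{c}{nK_2(x)}\Big),
\end{equation}
where $C$ depends only on $(p,q,\theta)$ and $c$ only on $p$.
\item Assume that $\E Y^2<\infty$ and let $v>\sigma^2$. For all $n\ge n_0$ and $x>0$,
\begin{equation}\label{FN2}
\P(|\bar Z_n|>x)\le n\P(Y>\theta x)+C\big(nK_q(x)\big)^{1+\eta}+C\exp\Big(-\frac{x^2}{2nv}\Big),
\end{equation}
where $C$ and $n_0$ depend on $(p,q,\theta,v,\mu)$.
\item For every $\varepsilon\in(0,1)$ there is $u_0>0$, depending only on $(p,\varepsilon)$, such that
$$
\P(\bar Z_n>x)\ge(1-\varepsilon)\,n\P(Y>(1+\varepsilon)x)\qquad\text{whenever } nK_2(x)\le u_0 .
$$
\end{enumerate}
\end{Theorem}

\begin{Remark}
The proof uses only the metric structure of $\R^d$. Hence Theorem \ref{main} and the identity \eqref{new} hold in every complete separable metric space, $|x|$ being the distance to a base point. No covering condition is needed.
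\end{Remark}

We now turn to the extremal problem behind Theorems 2.1 and 2.2 of \cite{DM}. For $r>1$, let $\mathcal M_r$ be the set of laws on $\R^d$ with $\|X\|_{rp,w}\le1$, and let
$$
\Phi_n(x)=\sup_{\mu\in\mathcal M_r}\P(W_p^p(\mu_n,\mu)>x),\qquad e_n=\sup_{\mu\in\mathcal M_r}\E W_p^p(\mu_n,\mu).
$$
Let $s_n=n^{-(r-1)/r}$ if $r<2$, $s_n=\sqrt{Ln\,LLn/n}$ if $r=2$, and $s_n=\sqrt{Ln/n}$ if $r>2$.

\begin{Theorem}\label{extremal}
Let $r>1$ and $\varepsilon\in(0,1)$. There is a constant $A$, depending only on $(p,r,\varepsilon)$, such that for all $d\ge1$, $n\ge1$ and $x\ge As_n$,
$$
\frac{1-\varepsilon}{n^{r-1}x^r}\le\Phi_n(e_n+x)\le\frac{1+\varepsilon}{n^{r-1}x^r}\qquad\text{and}\qquad\Phi_n(e_n-x)\ge1-\varepsilon .
$$
If $r\in(1,2)$, then, with constants depending on $(p,d,r)$,
$$
e_n\asymp\begin{cases}
n^{-(r-1)/r}&\text{if } p>d(r-1)/r,\\
n^{-p/d}\,Ln&\text{if } p=d(r-1)/r,\\
n^{-p/d}&\text{if } p<d(r-1)/r .
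\end{cases}
$$
\end{Theorem}

\begin{Remark}
Thus $\Phi_n$ is known up to a factor $1\pm\varepsilon$ outside a window of width $O(s_n)$ around $e_n$. In the critical case, the logarithms of \cite{DM} disappear from the tail, and a single logarithm remains in the position of the window. The upper bounds on $e_n$ follow from estimates that are essentially in \cite{FG} and \cite[Theorem 5.1]{DM}. We do not determine the constant in $e_n$, and we refer to these papers for bounds on $e_n$ when $r\ge2$.
\end{Remark}

\section{Large and moderate deviations}\label{lmd}

\subsection{Weak moments}

\begin{Corollary}\label{weak}
Assume that $\|X\|_{rp,w}<\infty$ for some $r>1$. If $\max(1/r,1/2)<\alpha\le1$ and $x>0$, then
$$
\limsup_{n\to\infty}n^{\alpha r-1}\P(\bar Z_n>xn^\alpha)=x^{-r}\limsup_{t\to\infty}t^{rp}H(t).
$$
If moreover $\alpha>(d-p)/d$, then $\bar Z_n$ may be replaced by $Z_n$.
\end{Corollary}

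For regularly varying tails we obtain the analogue of the classical theorems for real sums (see \cite{Na}), with the same boundary when $r>2$.

\begin{Corollary}\label{nagaev}
Assume that $H$ is regularly varying with index $-rp$, where $r>1$. Then
$$
\lim_{n\to\infty}\ \sup_{x\ge x_n}\Big|\frac{\P(\bar Z_n>x)}{n\P(|X|^p>x)}-1\Big|=0
$$
in each of the following cases:
\begin{itemize}
\item $r<2$ and $n\P(|X|^p>x_n)\to0$;
\item $r=2$ and $x_n=n^\alpha$ with $\alpha>1/2$;
\item $r>2$ and $x_n=\sqrt{a\,n\log n}$ with $a>(r-2)\sigma^2$.
\end{itemize}
If $r>2$, $p>d/2$ and $0<a<(r-2)\sigma^2$, the ratio tends to infinity at $x=\sqrt{a\,n\log n}$.
\end{Corollary}

\begin{Remark}
By the last statement, $\sigma^2$ cannot be lowered in \eqref{FN2}. We claim this optimality only when $\E Z_n$ is negligible. For a given law in large dimension, $\bar Z_n$ may have smaller Gaussian fluctuations.
\end{Remark}

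\subsection{Baum--Katz type results}

\begin{Theorem}\label{BK}
Let $r>1$ and $\alpha\in(1/2,1]$ with $\alpha r\ge1$. Then
$$
\sum_{n\ge1}n^{\alpha r-2}\,\P\Big(\max_{k\le n}Z_k>xn^\alpha\Big)<\infty\quad\text{for all }x>0
$$
if and only if $\|X\|_{rp}<\infty$ and $\E Z_n=o(n^\alpha)$.
\end{Theorem}

\begin{Remark}
If $\alpha>\max(1/r,(d-p)/d)$, the condition on $\E Z_n$ follows from $\|X\|_{rp}<\infty$, by \eqref{mean} below. This covers the cases $r=2$ and $p=d(r-1)/r$, which are not treated in \cite{DM}. For $r<2$ and $p<d(r-1)/r$, our weight $n^{\alpha r-2}$ is larger than that of \cite[Theorem 3.3]{DM}.
\end{Remark}

\section{Almost sure results}\label{asr}

\begin{Theorem}\label{MZ}
Assume that $\|X\|_{rp}<\infty$ for some $r\in(1,2)$. For every nondecreasing sequence $a_n\ge n^{1/r}$,
$$
\limsup_{n\to\infty}\frac{Z_n}{a_n}=\limsup_{n\to\infty}\frac{\E Z_n}{a_n}\quad\text{a.s.}
$$
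\end{Theorem}

Let $p<d/2$, and let $f_\mu$ be the density of the absolutely continuous part of $\mu$. Let $\beta',\beta$ be any constants such that, for every compactly supported $\mu$, almost surely,
\begin{equation}\label{BB}
\beta'\int f_\mu^{1-p/d}\le\liminf_{n\to\infty}n^{p/d}W_p^p(\mu_n,\mu)\le\limsup_{n\to\infty}n^{p/d}W_p^p(\mu_n,\mu)\le\beta\int f_\mu^{1-p/d}.
\end{equation}
For such bounds see \cite{BB,DSS} and \cite[Section 4]{DM}. For unbounded supports, \cite{BB} requires a moment of order larger than $4dp/(d-2p)$.

\begin{Corollary}\label{corBB}
Let $p<d/2$.
\begin{enumerate}
\item If $\int_0^\infty t^{p-1}H(t)^{1-p/d}dt<\infty$, then \eqref{BB} holds.
\item If this integral is infinite, there is a purely atomic law, with tail at most $H$, for which $\limsup_n n^{p/d}W_p^p(\mu_n,\mu)=\infty$ a.s.
\item If $\|X\|_{dp/(d-p)}<\infty$, then $(n/\log n)^{p/d}W_p^p(\mu_n,\mu)\to0$ a.s.
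\end{enumerate}
\end{Corollary}

\begin{Remark}
Since $1-p/d>1/2$, the first item answers the question at the end of Section 4 of \cite{DM}. The third item is the critical case missing from their Corollary 4.1.
\end{Remark}

For the law of the iterated logarithm, let $J(T)=\int_0^Tt^{p-1}\sqrt{H(t)}\,dt$.

\begin{Theorem}\label{LIL}
Let $\Gamma=\limsup_n\E Z_n/\sqrt{2nLLn}$.
\begin{enumerate}
\item If $\|X\|_{2p}<\infty$, then
$$
\max(\sigma,\Gamma)\le\limsup_{n\to\infty}\sqrt{\frac{n}{2LLn}}\;W_p^p(\mu_n,\mu)\le\sigma+\Gamma\quad\text{a.s.}
$$
\item If moreover $p>d/2$, then $\Gamma\le C_{p,d}\limsup_{T\to\infty}J(T)/\sqrt{LLT}$. In particular, the upper limit in the first item equals $\sigma$ when $J(T)=o(\sqrt{LLT})$.
\item If $\|X\|_{2p}=\infty$ or if $J(T)/\sqrt{LLT}$ is unbounded, there is a law with tail at most $H$ for which this upper limit is a.s.\ infinite.
\end{enumerate}
\end{Theorem}

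\begin{Remark}
For $p>d/2$, Theorem 4.2 of \cite{DM} gives the bound $CJ(\infty)$. Note that $\sigma=0$ if $p>1$ and any two points of the support are joined by a rectifiable path inside the support.
\end{Remark}

\section{Moment inequalities}\label{mi}

\subsection{von Bahr--Esseen and Rosenthal type inequalities}

\begin{Theorem}\label{moments}
For $r>1$, with $C$ depending only on $(p,r)$,
$$
\|\bar Z_n\|_r^r\le Cn\|X\|_{rp}^{rp}\quad\text{if } r\le2,\qquad
\|\bar Z_n\|_r^r\le Cn\|X\|_{rp}^{rp}+Cn^{r/2}\|X\|_{2p}^{rp}\quad\text{if } r>2 .
$$
If $r\in(1,2)$ and $p=d(r-1)/r$, then
$$
\sup_{\|X\|_{rp}\le1}\|W_p^p(\mu_n,\mu)\|_r^r\asymp(Ln/n)^{r-1}.
$$
\end{Theorem}

\begin{Remark}
The last statement is the case left open in \cite[Theorem 5.3]{DM}. For $p>d/2$ we have $\E Z_n\le C\sqrt nJ(\infty)$ and $\|X\|_{2p}^p\le CJ(\infty)$. Hence the first inequality of \cite[Theorem 5.4]{DM}, proved there for $p>d(r-1)/r$, holds for all $p>d/2$.
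\end{Remark}

\subsection{Moment of order 1 and Wasserstein dimension}

Let $\mathcal N_\varepsilon(\mu,\tau)$ be the least number of closed balls of diameter $\varepsilon$ that cover a set of measure at least $1-\tau$. The upper Wasserstein dimension of \cite{WB} is
$$
d_p^*(\mu)=\inf\Big\{s>2p:\ \limsup_{\varepsilon\to0}\frac{\log\mathcal N_\varepsilon(\mu,\varepsilon^{sp/(s-2p)})}{\log(1/\varepsilon)}\le s\Big\}.
$$
The preceding results reduce the question in the introduction of \cite{DM} to a question on the mean.

\begin{Theorem}\label{dimension}
Let $2p<s<d$, $r>1$ and
$$
\gamma^*=\min\Big\{\frac ps,\ \frac{r-1}r,\ \frac{p}{s-p}\Big(\frac{r-1}{r}+\frac{s-2p}{d}\Big)\Big\}.
$$
If $d_p^*(\mu)\le s$ and $\|X\|_{rp,w}<\infty$, then $\E W_p^p(\mu_n,\mu)=O(n^{-\gamma})$ for all $\gamma<\gamma^*$. For some law satisfying these two conditions, $\limsup_n n^{\gamma^*}\E W_p^p(\mu_n,\mu)>0$.
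\end{Theorem}

\begin{Remark}
Replacing $d$ by numbers close to $s$ in \cite{DM} would give the exponent $\min\{p/s,(r-1)/r\}$. This exponent exceeds $\gamma^*$ exactly when
$$
\frac{d}{d-p}<r<\Big(\frac ps+\frac{s-2p}{d}\Big)^{-1},
$$
an interval which is never empty. For $p=1$, $s=4$ and $d=8$, it is $8/7<r<2$.
\end{Remark}

\section{Proofs}\label{proofs}

We first collect the tools used in several proofs.

\medskip

\noindent{\bf Moving one observation.} Write $Z_n=Z(X_1,\dots,X_n)$, where
$$
Z(x_1,\dots,x_n)=\min\Big\{\sum_{i=1}^n\int|x_i-y|^p\pi_i(dy):\ \pi_i\text{ probability measures},\ \sum_{i=1}^n\pi_i=n\mu\Big\}.
$$
Choose an optimal coupling of $n^{-1}\sum\delta_{x_i}$ and $\mu$ as a measurable function of the first measure \cite[Corollary 5.22]{Vi}. Let $\pi_i$ be its conditional law given $x_i$. Then $(\pi_i)$ attains the minimum, and permuting the $x_i$ permutes the $\pi_i$. Keeping the same $(\pi_i)$ when $x_i$ is replaced by $x'$ gives
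\begin{equation}\label{swap}
Z(\dots,x',\dots)-Z(\dots,x_i,\dots)\le\int\big(|x'-y|^p-|x_i-y|^p\big)\pi_i(dy).
\end{equation}
Let $b_n$ be the supremum of $\int|y|^p\nu(dy)$ over probability measures $\nu\le n\mu$. Then $\E Y\le b_n$ and $\int|y|^p\pi_i(dy)\le b_n$. For $t>0$, we have $b_n\le t+n\E(Y-t)_+\le t(1+nK_q(t))$. If $u=nK_q(x)\le1$, the choice $t=xu^{1/q}$ yields
\begin{equation}\label{b}
b_n\le2xu^{1/q}.
\end{equation}
Note also that $\E Z_n=o(n)$. Indeed $Z_n/n\to0$ a.s., and $Z_n/n\le2^{p-1}(n^{-1}\sum_{i\le n}Y_i+\E Y)$ is uniformly integrable.

Let $\F_i=\sigma(X_1,\dots,X_i)$, $D_i=\E(Z_n|\F_i)-\E(Z_n|\F_{i-1})$ and $w_i=n/(n-i+1)$.

\begin{Lemma}\label{mart}
The following statements hold for $1\le i\le n$.
\begin{enumerate}
\item[(a)] $-2^pb_n\le D_i\le(|X_i|+b_n^{1/p})^p$.
\item[(b)] $\E(\varphi_q(|D_i|/x)\,|\,\F_{i-1})\le Cw_i^{\zeta}K_q(x)$, where $C$ and $\zeta\in[0,1)$ depend only on $(p,q)$.
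\item[(c)] Assume that $\E Y^2<\infty$. For $w\ge1$ and $\varepsilon>0$, there is $\delta>0$, not depending on $n$ or $i$, such that $\E(D_i^2|\F_{i-1})\le\sigma^2+\varepsilon$ whenever $w_i\le w$ and $\E(Z_n|\F_{i-1})\le\delta n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $X_1,\dots,X_{i-1}$. Let $g(z)$ and $\kappa(z,\cdot)$ be the averages of $Z_n$ and $\pi_i$ over $X_{i+1},\dots,X_n$ when $X_i=z$. Then $D_i=g(X_i)-\mu(g)$, $\kappa(z,\cdot)\le n\mu$, and by \eqref{swap},
\begin{equation}\label{g}
g(z')-g(z)\le\int\big(|z'-y|^p-|z-y|^p\big)\kappa(z,dy).
\end{equation}
Let $(X,V)$ have law $\mu(dz)\kappa(z,dy)$. The $n-i+1$ pairs $(X_j,\pi_j)$, $j\ge i$, have the same conditional law given $\F_{i-1}$. Summing over $j\ge i$, we get
\begin{equation}\label{exch}
\mathrm{Law}(V)\le w_i\,\mu,\qquad \E|X-V|^p\le w_i\,\E(Z_n|\F_{i-1})/n .
\end{equation}

(a) Take $z'=X_i$ in \eqref{g}, drop the negative term, and integrate in $z$ against $\mu$. Since $\E|V|^p\le b_n$, Minkowski's inequality gives the upper bound. Taking $z=X_i$ and integrating in $z'$ gives $-D_i\le2^{p-1}(\E Y+b_n)\le2^pb_n$.

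(b) Let $a=|z|+|z'|$ and $\lambda\ge1$. Separating the cases $|y|\le\lambda a$ and $|y|>\lambda a$, we have
$$
|z'-y|^p-|z-y|^p\le pa(a+|y|)^{p-1}\le C\big(\lambda^{p-1}a^p+|y|^p/\lambda\big).
$$
The function $\varphi_q$ is within a factor $q$ of the convex function $t\mapsto\int_0^t\min(s^{q-1},1)\,ds$, so Jensen's inequality applies to it up to a constant. Moreover $\varphi_q(\lambda t)\le\lambda^q\varphi_q(t)$ and $\varphi_q(t/\lambda)\le\varphi_q(t)/\lambda$. Let $X'$ have law $\mu$ and be independent of $(X,V)$. By \eqref{g} and \eqref{exch},
$$
\E\varphi_q\Big(\frac{|g(X)-\mu(g)|}x\Big)\le C\,\E\varphi_q\Big(\frac{(g(X')-g(X))_+}x\Big)\le C\Big(\lambda^{q(p-1)}+\frac{w_i}\lambda\Big)K_q(x).
$$
Choosing $\lambda^{q(p-1)+1}=w_i$ gives (b), with $\zeta=q(p-1)/(q(p-1)+1)$.

(c) Suppose that (c) fails. Then there are pairs $(g_k,\kappa_k)$ satisfying \eqref{g}, with $\mathrm{Law}(V_k)\le w\mu$, $\E|X-V_k|^p\to0$ and $\Var g_k(X)>\sigma^2+\varepsilon$. Let $h_k(z)^p=\int|z-y|^p\kappa_k(z,dy)$. By \eqref{g} and Minkowski's inequality,
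\begin{equation}\label{equi}
|g_k(z)-g_k(z')|\le\big(|z-z'|+h_k(z)+h_k(z')\big)^p .
\end{equation}
The variables $|X-V_k|^{2p}$ are uniformly integrable, because $\mathrm{Law}(V_k)\le w\mu$. Hence so are the variables $h_k(X)^{2p}\le\E(|X-V_k|^{2p}|X)$.

Along a subsequence, $h_k\to0$ on a subset $S$ of the support with $\mu(S)=1$. Add constants so that $g_k(z_0)=0$ for a fixed $z_0\in S$. By \eqref{equi} and a diagonal extraction, we may assume that $g_k$ converges on a countable dense subset of $S$. By \eqref{equi} again, $g_k$ converges on all of $S$, and the limit $f$ satisfies $|f(z)-f(z')|\le|z-z'|^p$. Since $S$ is dense in the support, $f$ extends to an element of $\Lambda_p$. Finally, \eqref{equi} with $z'=z_0$ shows that the $g_k(X)^2$ are uniformly integrable. Thus $\Var g_k(X)\to\Var f(X)\le\sigma^2$, a contradiction.
\end{proof}

\noindent{\bf A maximal inequality.} The measure $\mu_{k+1}$ is the average of its $k+1$ leave-one-out empirical measures, and $W_p^p(\cdot,\mu)$ is convex. Hence $Z_k/k$ is a reverse submartingale for the $\sigma$-fields $\sigma(\mu_k,X_{k+1},X_{k+2},\dots)$, as observed in \cite{MR}. Doob's inequality for $(nZ_k/k-\E Z_n-x)_+$, $k\ge n$, gives
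\begin{equation}\label{doob}
\P\Big(\sup_{k\ge n}\frac nkZ_k>\E Z_n+(1+\varepsilon)x\Big)\le\frac1\varepsilon\int_1^\infty\P(\bar Z_n>tx)\,dt .
\end{equation}

\noindent{\bf Upper bounds on the mean.} Let $B_0=(-1,1]^d$ and $B_m=2^mB_0\setminus2^{m-1}B_0$ for $m\ge1$. Let $\mathcal P_\ell$ be the partition of $B_0$ into $2^{d\ell}$ equal cubes. Lemmas 5 and 6 of \cite{FG} give
\begin{equation}\label{FG}
W_p^p(\mu_n,\mu)\le C_{p,d}\sum_{m,\ell\ge0}2^{p(m-\ell)}\sum_{F\in\mathcal P_\ell}\big|(\mu_n-\mu)(2^mF\cap B_m)\big| .
\end{equation}
Let $0<\gamma\le\min(p/d,1/2)$, with $\gamma<1/2$ if $p=d/2$. We recall why
\begin{equation}\label{mean}
\E W_p^p(\mu_n,\mu)\le C_{p,d,\gamma}\int_0^\infty t^{p-1}\min\big(H(t),\,n^{-\gamma}H(t)^{1-\gamma}\big)\,dt .
\end{equation}
The sum over $F$ in \eqref{FG} has mean at most $\min(2\mu(B_m),(2^{d\ell}\mu(B_m)/n)^{1/2})$. Summing over $\ell$ gives at most $C2^{pm}\min(\mu(B_m),n^{-\gamma}\mu(B_m)^{1-\gamma})$. For $m\ge1$ and $t<2^{m-1}$, we have $\mu(B_m)\le H(t)$. This proves \eqref{mean} up to an additive constant coming from $m=0$. The constant is removed by applying the bound to $\lambda X$, dividing by $\lambda^p$, and letting $\lambda\to\infty$.

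\medskip

\noindent{\bf Test laws.} Take numbers $\tau_m\ge0$ with $\sum_{m\ge0}\tau_m\le1$, and integers $k_m\ge1$. Spread the mass $\tau_m$ uniformly over $k_m$ points of the shell $\{\frac342^m\le|x|\le2^m\}$, at mutual distances at least $c_d2^mk_m^{-1/d}$. Put the remaining mass at $0$. Let $N_m$ be the number of $X_1,\dots,X_n$ in the $m$-th shell. An atom of this shell which is not in the sample is at distance at least $c2^mk_m^{-1/d}$ from the sample. Hence
\begin{equation}\label{test}
W_p^p(\mu_n,\mu)\ge c\sum_{m\ge0}2^{pm}\tau_mk_m^{-p/d}\,{\bf 1}_{N_m\le k_m/2}.
\end{equation}
By Markov's inequality, $\P(N_m\le k_m/2)\ge1/2$ when $k_m\ge4n\tau_m$. If $\tau_m=2^{-rp(m+1)}$, the test law belongs to $\mathcal M_r$. If $\tau_m=H(2^m)-H(2^{m+1})$, its tail is at most $H$.

\subsection{Proof of Theorem \ref{main}}

Let $u=nK_q(x)$ and $a=(1-\theta)/2$, so that $\eta=a^2$. For the first two items we may assume that $u$ is smaller than a constant depending on $(p,q,\theta)$, since the bounds are otherwise trivial for large $C$. By \eqref{b} and Lemma \ref{mart}(a), we then have
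\begin{equation}\label{jumps}
D_i\ge-x/8,\qquad Y_i\le x/16\ \Rightarrow\ D_i\le x/8,\qquad Y_i\le\theta x\ \Rightarrow\ |D_i|\le(1-a)x .
\end{equation}
Let $T$ be the first index $i$ with $|D_1+\dots+D_i|>x$, and $T=\infty$ if there is none. Put $\xi_i=\min(D_i,x/8){\bf 1}_{T\ge i}$. Suppose that $v_i$ are positive constants with $\E(\xi_i^2|\F_{i-1})\le v_i$. For $\varepsilon>0$, set
$$
\Sigma=e^\varepsilon\sum_{i=1}^nv_i,\qquad G=\exp\big(-x^2/(2\Sigma)\big).
$$
We first prove that, with $C$ depending only on $(p,q,\theta,\varepsilon)$,
\begin{equation}\label{generic}
\P(|\bar Z_n|>x)\le\P(T\le n)\le n\P(Y>\theta x)+C(u^{1+\eta}+G).
\end{equation}

We have $|\xi_i|\le\min(|D_i|,x/8)$, so $|\xi_i|^q\le x^q\varphi_q(|D_i|/x)$. Since $D_i$ is conditionally centered,
$$
|\E(\xi_i|\F_{i-1})|\le\E((D_i-x/8)_+|\F_{i-1})\le8^qx\,\E(\varphi_q(|D_i|/x)|\F_{i-1}).
$$
We use the inequality $e^z\le1+z+e^\varepsilon z^2/2+\varepsilon^{-q}|z|^qe^{|z|}$, valid for all real $z$. If $|t|x\le4\log(1/u)$, then $e^{|t\xi_i|}\le u^{-1/2}$, and Lemma \ref{mart}(b) gives $\E(e^{t\xi_i}|\F_{i-1})\le e^{\psi_i(t)}$, where
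$$
\psi_i(t)=\frac{e^\varepsilon t^2v_i}2+C\big(|t|x+(|t|x)^qu^{-1/2}\big)\frac{w_i^\zeta\,u}n\ge0 .
$$
Since $\sum_iw_i^\zeta\le n/(1-\zeta)$, it follows that $\sum_i\psi_i(t)\le t^2\Sigma/2+C$ for these $t$.

Let $\lambda=\min(x/\Sigma,\,4\log(1/u)/x)$. Then $\lambda^2\Sigma\le\lambda x$ and $e^{-\lambda x/2}=\max(G,u^2)$. Chernoff's bound with $t=\pm\lambda$ gives
\begin{equation}\label{zero}
\P\Big(\Big|\sum_j\xi_j\Big|>x\Big)\le C\max(G,u^2).
\end{equation}
Since $Y_i$ is independent of $\F_{i-1}$, successive conditioning gives
$$
\E\Big({\bf 1}_{Y_i>x/16}\prod_{j\ne i}e^{t\xi_j}\Big)\le\P(Y>x/16)\prod_{j\ne i}e^{\psi_j(t)} .
$$
Take $t=\pm a\lambda$ and note that $n\P(Y>x/16)\le16^qu$. We obtain
\begin{equation}\label{one}
\sum_{i=1}^n\P\Big(Y_i>x/16,\ \Big|\sum_{j\ne i}\xi_j\Big|>ax\Big)\le Cu\max(G,u^2)^\eta\le C(G+u^{1+\eta}).
\end{equation}
The last inequality follows by separating the cases $G\ge u$ and $G<u$.

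Now assume that $T\le n$ and that $Y_i\le\theta x$ for all $i\le n$. If no $Y_i$ exceeds $x/16$, then by \eqref{jumps} the event in \eqref{zero} occurs. If exactly one does, then by \eqref{jumps} one of the events in \eqref{one} occurs. The probability that at least two do is at most $(16^qu)^2$. This proves \eqref{generic}.

\medskip

\noindent$\bullet$ {\it Item 1.} We have $\xi_i^2\le x^2\varphi_2(|D_i|/x)$. By Lemma \ref{mart}(b) with $q=2$, we can take $v_i=C_pw_i^{\zeta'}x^2K_2(x)$ for some $\zeta'=\zeta'(p)<1$. With $\varepsilon=1$ we get $\Sigma\le C_pnx^2K_2(x)$, and \eqref{FN} follows.

\medskip

\noindent$\bullet$ {\it Item 2.} Choose $\varepsilon$ with $e^\varepsilon(\sigma^2+2\varepsilon)\le v$. For the indices with $w_i>w$, keep the values $v_i$ of item 1. Since $x^2K_2(x)\le\E Y^2$, their sum is at most $Cnw^{\zeta'-1}\E Y^2$. Fix $w$ so that this is at most $\varepsilon n$, and let $\delta$ be given by Lemma \ref{mart}(c). Take $n$ so large that $\E Z_n\le\delta n/2$.

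Assume that $x\le\delta n/2$. On $\{T\ge i\}$ we have $\E(Z_n|\F_{i-1})\le\E Z_n+x\le\delta n$. Hence we can take $v_i=\sigma^2+\varepsilon$ when $w_i\le w$. Then $\Sigma\le nv$, and \eqref{generic} gives \eqref{FN2}.

Assume that $x>\delta n/2$. The exponential in \eqref{FN} is then at most $\exp(-c\delta x/(2\E Y^2))$. For $n$ large we have $x\ge1$, so $u\ge x^{-q}K_q(1)$, and this exponential is at most $u^{1+\eta}$. Thus \eqref{FN2} follows from \eqref{FN}.

\medskip

We record a consequence of \eqref{FN}: for every $N\ge1$, with $C$ depending on $(p,q,N)$,
\begin{equation}\label{crude}
\P(|\bar Z_n|>x)\le CnK_q(x)+C(nK_2(x))^N .
\end{equation}

\noindent$\bullet$ {\it Item 3.} Let $Z_n^{(i)}$ be obtained from $Z_n$ by replacing $X_i$ with an independent copy $X_i'$. By \eqref{swap} and Minkowski's inequality,
$$
Z_n\ge Z_n^{(i)}+(|X_i|-b_n^{1/p})_+^p-(|X_i'|+b_n^{1/p})^p .
$$
Let $E_i=\{|X_i'|^p\le\varepsilon x/4,\ Z_n^{(i)}\ge\E Z_n-\varepsilon x/4\}$ and $A_i=E_i\cap\{Y_i>(1+\varepsilon)x\}$. The event $E_i$ is independent of $X_i$. If $u_0$ is small, then $A_i\subset\{\bar Z_n>x\}$ by \eqref{b}, and $\P(E_i)\ge1-\varepsilon/2$ by \eqref{crude}, both used with $q=2$. Let $P=n\P(Y>(1+\varepsilon)x)\le u_0$. Bonferroni's inequality gives $\P(\bigcup_iA_i)\ge(1-\varepsilon/2)P-P^2/2\ge(1-\varepsilon)P$. \qed

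\subsection{Proof of Theorem \ref{extremal}}

Put $y=nx$, so that $y\ge An^{1/r}$, and take $q=r+1$. For $\mu\in\mathcal M_r$ we have $K_q(y)\le Cy^{-r}$. Moreover $K_2(y)$ is at most $Cy^{-r}$ if $r<2$, $Cy^{-2}Ly$ if $r=2$, and $Cy^{-2}$ if $r>2$. Let $A\to\infty$. By the choice of $s_n$, $nK_2(y)\to0$ and the last two terms of \eqref{FN} are $o(ny^{-r})$, uniformly in $d,n,\mu$ and $y\ge Ans_n$. Taking $\theta$ close to $1$, we get for $A$ large
$$
\P(|\bar Z_n|>y)\le(1+\varepsilon)ny^{-r}.
$$
This proves the upper bound on $\Phi_n(e_n+x)$. Applied at $y/2$ to a law with $\E Z_n>ne_n-y/2$, it also proves the bound on $\Phi_n(e_n-x)$.

For the lower bound on $\Phi_n(e_n+x)$, choose $\mu\in\mathcal M_r$ with $\E Z_n\ge ne_n-n^{1/r}$. By the quantile transform, we can couple $X$ with a uniform variable $U$ on $(0,1)$ so that $Y\le U^{-1/r}$. Let $(X_i,U_i)$ be independent copies of $(X,U)$. Take a point $z$ with $|z|^p=(1+\varepsilon)^3y$, and let $\tau=|z|^{-rp}\le1/n$. Define $X^*=z$ if $U\le\tau$ and $X^*=X$ otherwise, and define $X_i^*$ and $Z_n^*$ accordingly. Since $|X^*|^p\le U^{-1/r}$, the law of $X^*$ is in $\mathcal M_r$. We claim that
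\begin{equation}\label{stab}
\E Z_n\le\E Z_n^*+C_{p,r}\,n^{1/r}.
\end{equation}

Fix the sample. By gluing, there is a probability $\P'$ under which $I$ is uniform on $\{1,\dots,n\}$, $(X,U)$ has its original law, and $n\E'|X_I^*-X^*|^p=Z_n^*$. Let $B=\{U\le\tau\}\cup\{U_I\le\tau\}$ and $N=\#\{i\le n:U_i\le\tau\}$. Then
$$
Z_n\le Z_n^*+2^{p-1}n\,\E'\big((Y+Y_I){\bf 1}_B\big).
$$
Since $\P'(B)\le(1+N)/n$ and $Y\le U^{-1/r}$, we have $n\E'(Y{\bf 1}_B)\le Cn^{1/r}(1+N)$. Also $n\E'(Y_I{\bf 1}_B)\le\max_iY_i+\sum_iY_i{\bf 1}_{U_i\le\tau}$. Both bounds have mean at most $Cn^{1/r}$, which proves \eqref{stab}.

For $A$ large, \eqref{stab} gives $\E Z_n^*\ge ne_n-\varepsilon y$. By item 3 of Theorem \ref{main},
$$
\Phi_n(e_n+x)\ge\P\big(Z_n^*-\E Z_n^*>(1+\varepsilon)y\big)\ge(1-\varepsilon)n\tau=\frac{1-\varepsilon}{(1+\varepsilon)^{3r}}\,ny^{-r}.
$$
As $\varepsilon$ is arbitrary, the lower bound follows.

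Let now $r<2$. In \eqref{mean}, take $\gamma$ slightly larger than $(r-1)/r$ if $p>d(r-1)/r$, and $\gamma=p/d$ otherwise. We get
$$
e_n\le Cn^{-\gamma}\Big(1+\int_1^{n^{1/(rp)}}t^{p-1-rp(1-\gamma)}dt\Big)+Cn^{-(r-1)/r},
$$
which gives the three upper bounds. For the lower bounds, take expectations in \eqref{test} with $\tau_m=2^{-rp(m+1)}$ and $k_m=\lceil4n\tau_m\rceil$. The term $m=0$ is at least $cn^{-p/d}$. The first term with $4n\tau_m\le1$ is at least $cn^{-(r-1)/r}$. If $p=d(r-1)/r$, every term with $4n\tau_m\ge1$ is at least $cn^{-p/d}$, and the number of such terms is of order $\log n$. \qed

\subsection{Proof of Corollaries \ref{weak} and \ref{nagaev}}

We use Theorem \ref{main} with $q=r+1$. In both corollaries, $K_2(y)\le Cy^{-r'}$ for every $r'\in[1,\min(r,2))$.

For Corollary \ref{weak}, take $r'>1/\alpha$. At the point $xn^\alpha$, we have $nK_2\to0$, and the last two terms of \eqref{FN} are $o(n^{1-\alpha r})$. The identity follows from items 1 and 3 by letting $\theta\to1$ and $\varepsilon\to0$. If $\alpha>(d-p)/d$, then \eqref{mean} with $1-\alpha<\gamma<\min(p/d,1/2,1-1/r)$ gives $\E Z_n=o(n^\alpha)$.

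For Corollary \ref{nagaev}, Karamata's theorem gives $K_q(x)\le C\P(Y>x)$ for large $x$. When $r<2$ it gives the same bound for $K_2$. In all three cases, $nK_2(x_n)\to0$. By regular variation, it is therefore enough to check that the exponential term is $o(n\P(Y>x))$, uniformly in $x\ge x_n$.

This is clear for $r<2$. For $r=2$ it follows from $nK_2(x)\le Cx^{1/\alpha-r'}$ with $r'>1/\alpha$. For $r>2$ we use \eqref{FN2}, with $v>\sigma^2$ and $\rho>r$ such that $a>(\rho-2)v$. For large $n$, we have $\P(Y>x)\ge x^{-\rho}$ on $[x_n,\infty)$, and $n^{-1}x^\rho e^{-x^2/(2nv)}$ decreases on this interval. Its value at $x_n$ is $n^{\rho/2-1-a/(2v)+o(1)}$, which tends to $0$.

For the last statement, \eqref{mean} gives $\E Z_n=O(\sqrt n)$. For $f\in\Lambda_p$,
\begin{equation}\label{dual}
Z_n\ge\Big|\sum_{i=1}^n\big(f(X_i)-\E f(X)\big)\Big| .
\end{equation}
Choose $f$ whose variance $v$ satisfies $(r-2)v>a$. Sums $S_n$ of centered i.i.d.\ variables with variance $v$ satisfy $\liminf_n ny_n^{-2}\log\P(S_n>y_n)\ge-1/(2v)$ whenever $y_n/\sqrt n\to\infty$ and $y_n/n\to0$ (see \cite{dA83}). At $x=\sqrt{an\log n}$ we thus have $\P(\bar Z_n>x)\ge n^{-a/(2v)+o(1)}$, whereas $n\P(Y>x)=n^{1-r/2+o(1)}$. \qed

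\subsection{Proof of Theorem \ref{BK}}

Assume that $\E Y^r<\infty$ and $\E Z_n=o(n^\alpha)$. For large $n$, $\max_{k\le n}\E Z_k\le xn^\alpha$. Apply \eqref{doob} with $\varepsilon=1$ at each time $2^j\le n$, and then \eqref{crude}. This gives
$$
\P\Big(\max_{k\le n}Z_k>6xn^\alpha\Big)\le C\int_1^\infty\Big(nK_q(txn^\alpha)+\big(nK_2(txn^\alpha)\big)^N\Big)dt .
$$
For $q>r$, \eqref{K} yields $\sum_nn^{\alpha r-1}K_q(txn^\alpha)\le C(tx)^{-r}\E Y^r$, which is integrable on $[1,\infty)$. If $r<2$, we conclude with $q=2$ and $N=1$. If $r\ge2$, we take $q=r+1$ and $N$ large, and use $nK_2(txn^\alpha)\le n^{1-2\alpha}(tx)^{-2}\E Y^2$.

Conversely, assume that the series converges for all $x$. Summing it over $[n,2n]$ shows that $Z_n/n^\alpha\to0$ in probability. Let $M_n=\max_{i\le n}|X_i|$. We have
\begin{equation}\label{max}
|M_n-b_n^{1/p}|\le Z_n^{1/p}.
\end{equation}
Indeed, Minkowski's inequality in $L^p(\pi_i)$ gives $|X_i|\le Z_n^{1/p}+b_n^{1/p}$. On the other hand, a probability measure $\nu\le n\mu$ can be written $\sum_ih\pi_i$ with $0\le h\le1$. Minkowski's inequality then gives $(\int|y|^pd\nu)^{1/p}\le M_n+Z_n^{1/p}$.

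Since $\P(M_{2n}=M_n)\ge1/2$, \eqref{max} implies that $b_{2n}^{1/p}-b_n^{1/p}=o(n^{\alpha/p})$. As $b_n$ is nondecreasing, $b_n=o(n^\alpha)$. Hence $\P(M_n^p>n^\alpha)\le\P(Z_n>2^{-p}n^\alpha)$ for large $n$. The left side then tends to $0$, so it is eventually at least $n\P(Y>n^\alpha)/2$. Therefore $\sum_nn^{\alpha r-1}\P(Y>n^\alpha)<\infty$, that is, $\E Y^r<\infty$.

It follows that $nK_2(xn^\alpha)\to0$, by dominated convergence if $r<2$ and directly if $r\ge2$. By \eqref{crude}, $\bar Z_n/n^\alpha\to0$ in probability, and so $\E Z_n=o(n^\alpha)$. \qed

\subsection{Proof of Theorem \ref{MZ} and Corollary \ref{corBB}}

Let $\rho>1$ and $n_j=\lceil\rho^j\rceil$. By \eqref{K}, for $1<r<q$ and $t>0$,
\begin{equation}\label{geom}
\sum_jn_jK_q(tn_j^{1/r})\le Ct^{-r}\E Y^r .
\end{equation}
Combine \eqref{doob}, \eqref{crude} and \eqref{geom}, with $q=2$ and $N=1$. By the Borel--Cantelli lemma, almost surely, for $j$ large and $n_j\le k\le n_{j+1}$,
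$$
Z_k\le\frac{n_{j+1}}{n_j}\big(\E Z_{n_j}+\varepsilon n_j^{1/r}\big).
$$
Divide by $a_k\ge a_{n_j}$, and let $\varepsilon\to0$ and $\rho\to1$. This proves one inequality in Theorem \ref{MZ}. The other holds because $\bar Z_n/n^{1/r}\to0$ in probability, as seen above. \qed

\medskip

For Corollary \ref{corBB}, let $\gamma=p/d<1/2$ and $r=1/(1-\gamma)\in(1,2)$.

\smallskip

\noindent$\bullet$ {\it Item 1.} We may assume that the support is unbounded. The projection onto the ball $\{|x|\le R\}$ is $1$-Lipschitz, so it does not increase $W_p$. The absolutely continuous part of the image of $\mu$ has density $f_\mu{\bf 1}_{|x|\le R}$. The lower bound in \eqref{BB} follows from the compact case by letting $R\to\infty$.

The hypothesis implies that $t^pH(t)^{1/r}$ is bounded, and then that $\E Y^r<\infty$. By Theorem \ref{MZ}, it suffices to prove the upper bound for the mean. Let $\mu'$ and $\mu''$ be the laws of $X$ given $|X|\le R$ and given $|X|>R$. Let $z_k'$ and $z_k''$ be the corresponding values of $\E Z_k$, with $z_0'=z_0''=0$. Theorem \ref{MZ} and \eqref{BB} for $\mu'$, and \eqref{mean} for $\mu''$, give
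$$
\limsup_{k\to\infty}\frac{z_k'}{k^{1-\gamma}}\le\frac{\beta\int_{|x|\le R}f_\mu^{1-\gamma}}{(1-H(R))^{1-\gamma}},\qquad
\frac{z_k''}{k^{1-\gamma}}\le C\int_0^\infty t^{p-1}\Big(\frac{H(t\vee R)}{H(R)}\Big)^{1-\gamma}dt .
$$
Let $N=\#\{i\le n:|X_i|\le R\}$ and $\nu_n=(N\mu'+(n-N)\mu'')/n$. Transporting the two parts separately, we get $n\E W_p^p(\mu_n,\nu_n)\le\E(z_N'+z_{n-N}'')$. By Jensen's inequality,
$$
\limsup_{n\to\infty}n^\gamma\E W_p^p(\mu_n,\nu_n)\le\beta\int f_\mu^{1-\gamma}+C\int_0^\infty t^{p-1}H(t\vee R)^{1-\gamma}dt .
$$
Moreover $\E W_p^p(\nu_n,\mu)\le n^{-1}\E|N-\E N|\,W_p^p(\mu',\mu'')=o(n^{-\gamma})$. We conclude by the triangle inequality for $(\E W_p^p)^{1/p}$, letting $R\to\infty$.

\smallskip

\noindent$\bullet$ {\it Item 2.} Let $\tau_m=H(2^m)-H(2^{m+1})$. Since $t\mapsto t^{1-\gamma}$ is subadditive, $\sum_m2^{pm}\tau_m^{1-\gamma}=\infty$. Split $\{m:\tau_m>0\}$ into finite blocks $I_j$ on which this sum is at least $j$. Choose an increasing sequence $(n_j)$ such that $n_j\tau_m\ge1$ on $I_j$, and such that, at time $n_j$, we have $N_m\le2n_j\tau_m$ for all $m\in I_j$ with probability at least $1-j^{-2}$. Take $k_m=\lceil4n_j\tau_m\rceil$ for $m\in I_j$. For this test law, \eqref{test} gives $n_j^\gamma W_p^p(\mu_{n_j},\mu)\ge cj$ for all large $j$, almost surely.

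\smallskip

\noindent$\bullet$ {\it Item 3.} Cut the integral in \eqref{mean} at $R\ge1$ and at $n^{1/(rp)}$, and use H\"older's inequality between these points. This gives
\begin{equation}\label{crit}
n^\gamma\,\E W_p^p(\mu_n,\mu)\le CR^p+C(Ln)^\gamma\Big(\int_R^\infty t^{rp-1}H(t)\,dt\Big)^{1/r}+C\,\E Y^r .
\end{equation}
Hence $\E Z_n=o(n^{1/r}(Ln)^\gamma)$, and Theorem \ref{MZ} applies. \qed

\subsection{Proof of Theorem \ref{LIL}}

Let $a_n=\sqrt{2nLLn}$.

\smallskip

\noindent$\bullet$ {\it Item 1.} The lower bound $\sigma$ follows from \eqref{dual} and the Hartman--Wintner theorem. The lower bound $\Gamma$ holds because $\bar Z_n/a_n\to0$ in probability, by \eqref{crude}.

For the upper bound, let $v>\sigma^2$, $n_j=\lceil\rho^j\rceil$ and $x_j=(1+\varepsilon)\sqrt v\,a_{n_j}$. By \eqref{FN2} with $q=3$, for $j$ large and $t\ge1$,
$$
\P(\bar Z_{n_j}>tx_j)\le Cn_jK_3(t\sqrt{vn_j})+C\exp\big(-t^2(1+\varepsilon)^2LLn_j\big).
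$$
By \eqref{geom} with $r=2$, the integrals of the right side over $[1,\infty)$ are summable in $j$. By \eqref{doob} and the Borel--Cantelli lemma, $\limsup_nZ_n/a_n\le\rho(\Gamma+(1+\varepsilon)^2\sqrt v)$ a.s. Now let $\rho\to1$, $\varepsilon\to0$ and $v\to\sigma^2$.

\smallskip

\noindent$\bullet$ {\it Item 2.} Take $\gamma=1/2$ in \eqref{mean} and cut the integral at $n^{1/(2p)}$. This gives $\E Z_n\le C\sqrt n\,(J(n^{1/(2p)})+\E Y^2)$.

\smallskip

\noindent$\bullet$ {\it Item 3.} Take the test law with $\tau_m=H(2^m)-H(2^{m+1})$ and one atom of norm $2^m$ in each shell. Any function equal to $0$ at the origin and to $\pm2^{pm-p-1}$ at the $m$-th atom belongs to $\Lambda_p$. By \eqref{dual}, for this law,
$$
Z_n\ge c\sum_m2^{pm}|N_m-n\tau_m|\ge c\Big|\sum_{i=1}^n(Y_i-\E Y_i)\Big| .
$$
If $\int_0^\infty t^{2p-1}H(t)\,dt=\infty$, then $\E Y_i^2=\infty$. Strassen's converse to the law of the iterated logarithm \cite{St} then gives $\limsup_nZ_n/a_n=\infty$ a.s.

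Otherwise item 1 applies to the test law, and $t^p\sqrt{H(t)}$ is bounded. For $\tau_m\le1/2$, comparing the second and fourth moments gives $\E|N_m-n\tau_m|\ge c\min(n\tau_m,\sqrt{n\tau_m})\ge c(\sqrt{n\tau_m}-1)$. Also $\sqrt{H(2^m)}\le\sum_{j=m}^M\sqrt{\tau_j}+\sqrt{H(2^{M+1})}$ for $m\le M$. Hence, for $n=\lceil4^{pM}\rceil$,
$$
\frac{\E Z_n}{\sqrt n}\ge c\sum_{m\le M}2^{pm}\sqrt{\tau_m}-C\ge cJ(2^M)-C .
$$
If $J(T)/\sqrt{LLT}$ is unbounded, then $\Gamma=\infty$ for the test law. \qed

\subsection{Proof of Theorem \ref{moments}}

If $r<2$, we integrate the bound $\P(|\bar Z_n|>x)\le CnK_2(x)$ against $x^{r-1}dx$ and use \eqref{K}. If $r\ge2$, we do the same with the bound
$$
\P(|\bar Z_n|>x)\le CnK_{r+1}(x)+C\exp\big(-cx^2/(n\E Y^2)\big),
$$
which follows from \eqref{FN}.

In the critical case, $rp/d=r-1$. The upper bound follows from the first inequality and \eqref{crit} with $R=1$. For the lower bound, let $M=\lceil Ln/(2rp)\rceil$. Take the test law with $\tau_m=2^{-rpm}/M$ and $k_m=\lceil4n\tau_m\rceil$ for $m<M$, and $\tau_m=0$ for $m\ge M$. Then $\E Y^r\le1$, and $n\tau_m\ge c$ for $m<M$. By \eqref{test}, $\E W_p^p(\mu_n,\mu)\ge cn^{-p/d}M^{1-1/r}$. \qed

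\subsection{Proof of Theorem \ref{dimension}}

Let $h=p/(s-2p)$. The third term in the definition of $\gamma^*$ equals
$$
\gamma_1=\frac{p/d+h(1-1/r)}{1+h}.
$$

\noindent$\bullet$ {\it Upper bound.} Here the constants may depend on $\mu$. Fix $0<\gamma<\gamma^*$, and note that $\gamma<1/2$. The exponent $\gamma^*$ is continuous in $s$, and $sp/(s-2p)$ decreases with $s$. After increasing $s$ slightly, we may therefore assume that $\mathcal N_\varepsilon(\mu,\varepsilon^{sh})\le\varepsilon^{-s}$ for $\varepsilon\le\varepsilon_0$.

For fixed $(m,\ell)$, let $\delta=2^{m-\ell}$. Let $a_k=a_k(m,\ell)$, $1\le k\le2^{d\ell}$, be the masses $\mu(2^mF\cap B_m)$ in nonincreasing order. For every Borel set $B$,
$$
\E|\mu_n(B)-\mu(B)|\le\min\big(2\mu(B),\sqrt{\mu(B)/n}\big)\le2n^{-\gamma}\mu(B)^{1-\gamma}.
$$
By \eqref{FG}, it is enough to prove that
\begin{equation}\label{series}
\sum_{m,\ell\ge0}2^{p(m-\ell)}\sum_{k\le2^{d\ell}}a_k^{1-\gamma}<\infty .
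\end{equation}

Consider first the indices $k<2^{d+1}\delta^{-s}$, which exist only if $\delta\le C$. Since $\sum_ka_k\le C2^{-rpm}$, H\"older's inequality bounds their contribution by $C\delta^{p-s\gamma}2^{-rpm(1-\gamma)}$. This is summable over $m$ and over dyadic $\delta\le C$, because $\gamma<p/s$.

For $k\ge2^{d+1}\delta^{-s}$, we claim that
\begin{equation}\label{ak}
a_k\le Ck^{-1}\min(2^{-rpm},k^{-h}).
\end{equation}
The first bound follows from the ordering. For the second, let $\varepsilon=(k/2^{d+1})^{-1/s}\le\delta$. If $\varepsilon>\varepsilon_0$, then $k$ is bounded and there is nothing to prove. Otherwise, a set of measure at least $1-\varepsilon^{sh}$ is covered by at most $k/2^{d+1}$ balls of diameter $\varepsilon$. These balls meet at most $k/2$ of the cubes $2^mF$, whose side is $2\delta$. Hence $ka_k/2\le\varepsilon^{sh}$, which proves \eqref{ak}.

We now sum over $\ell$ with $2^{d\ell}\ge k$, then over $m$, using $r(1-\gamma)>1$. The contribution of these indices to \eqref{series} is at most
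$$
C\sum_kk^{-p/d-1+\gamma}\sum_m2^{pm}\min(2^{-rpm},k^{-h})^{1-\gamma}\le C\sum_kk^{-p/d-1+\gamma+h/r-h(1-\gamma)}.
$$
The last series converges because $\gamma<\gamma_1$.

\medskip

\noindent$\bullet$ {\it Lower bound.} We give one law for each term of the minimum.

For $p/s$, take the uniform measure on a self-similar Cantor set of dimension $s$ in $[0,1]^d$. Its support is covered by $C\varepsilon^{-s}$ balls of diameter $\varepsilon$, so $d_p^*(\mu)\le s$. A ball of radius $\varepsilon$ has measure at most $C\varepsilon^s$. Thus half of the mass is at distance at least $cn^{-1/s}$ from the sample, and $W_p^p(\mu_n,\mu)\ge cn^{-p/s}$.

For the other two terms, take the test laws with $\tau_m=2^{-rp(m+1)}$, and either $k_m=1$ or $k_m=\lceil\tau_m^{-1/h}\rceil$. For small $\varepsilon$, let $M$ be the least integer with $\sum_{m>M}\tau_m\le\varepsilon^{sh}$. The origin and the shells of index at most $M$ carry at most $C\tau_M^{-1/h}\le C\varepsilon^{-s}$ atoms. Hence $d_p^*(\mu)\le s$. At $n=\lfloor k_m/(4\tau_m)\rfloor$, \eqref{test} gives
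$$
\E W_p^p(\mu_n,\mu)\ge c\,\tau_m^{1-1/r}k_m^{-p/d}.
$$
The right side is of order $n^{-(r-1)/r}$ for the first choice of $k_m$, and of order $n^{-\gamma_1}$ for the second. \qed

\end{document}
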